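\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\se}{\sim_{\mathrm{se}}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
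\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\title{The exact range of Lie algebra models for closures of Jordan classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$.
Under restrictions on $G$ and $p$, the singularities of closures of Jordan classes in $G$ are known to be modelled on closures of decomposition classes in Lie algebras.
We prove that such models exist if and only if $p$ is good for $G$ and the centre of $G$ is smooth.
In all other cases we exhibit a Jordan class whose closure, at the identity, is not smoothly equivalent to the closure of any decomposition class of $\Lie G$ at any point.
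We also show that the log-like maps used so far to produce the models exist exactly in pretty good characteristic, which is a strictly smaller range.
\end{abstract}

\maketitle

\section{Introduction}

A connected reductive group $G$ over an algebraically closed field $k$ of characteristic $p\geq 0$ is the union of finitely many Jordan classes.
Lusztig \cite{Lu} defined these varieties in his work on the generalized Springer correspondence, and every sheet of conjugacy classes is open in the closure of one of them.
Their counterparts in $\g=\Lie G$ are the decomposition classes of Borho and Kraft \cite{BK}, recently studied in arbitrary characteristic by Summerfield \cite{Su}.
The closure of a decomposition class is a cone in a vector space, so it is useful to be able to transfer local questions from $G$ to $\g$.

For complex simply connected groups, Ambrosio, Carnovale and Esposito \cite{ACE} did this in two steps.
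Let $rv$ be the Jordan decomposition of a point in the closure of a Jordan class $J$.
The first step replaces $(\overline J,rv)$ with a smoothly equivalent union of closures of Jordan classes in the centralizer of $r$, pointed at $v$.
The second moves to the Lie algebra by the exponential map.
Ambrosio \cite[Theorem 4.4, Corollary 5.10]{Amb} extended the first step to any $p$ when $[G,G]$ is simply connected, and the second to groups which admit a log-like map.
Such maps are known to exist for $\GL_n$, for simply connected groups in very good characteristic and for several related classes of groups, see \cite{BR,McN,KV}.
In the opposite direction, \cite[\S 5.5]{Amb} shows that the conclusion fails for $\SL_2$ when $p=2$.

The aim of this paper is to find the exact range in which the conclusion holds.
It is given by the condition
\begin{equation}\label{S}\tag{S}
\text{$p$ is good for $G$, and the scheme-theoretic centre of $G$ is smooth.}
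\end{equation}
Our main result, Theorem \ref{th_main}, has two halves.
If \eqref{S} holds, both steps can be carried out at every point of every closure $\overline J$, with no further hypothesis.
If \eqref{S} fails, there is a Jordan class $J$ with $e\in\overline J$ such that $(\overline J,e)$ is not smoothly equivalent to $(\overline\J,x)$ for any decomposition class $\J\subset\g$ and any $x\in\overline\J$.
When $p\neq2$ or $G$ has no simple factor of rank one, the failure of \eqref{S} even yields a closure $\overline J$ which, at $e$, is not smoothly equivalent to the vertex of any cone.

Log-like maps do not account for the whole range \eqref{S}.
We prove in Theorem \ref{th_log} that they exist if and only if $p$ is zero or pretty good in the sense of Herpel \cite{He}, that is, \eqref{S} holds and the simply connected cover of $[G,G]$ is \'etale.
Thus $\PGL_n$ with $p\mid n$ has Lie algebra models but no log-like map.
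By a theorem of Cotner \cite[Theorem 1.5]{Co}, its unipotent variety is not even isomorphic to its nilpotent cone.

This example shows that the known obstructions to Springer isomorphisms \cite{Sp,Co} cannot give the negative half of Theorem \ref{th_main}: a smooth equivalence need not be equivariant, nor defined globally.
The negative half is the main novelty of the paper, and it rests on two intrinsic invariants of a singularity.
The first is the embedding dimension minus the dimension of the locus of equivalent points.
It detects a non-smooth centre, and otherwise it forces a hypothetical model to be pointed at $0\in\g$.
The second is the property of being formally isomorphic to one's tangent cone, which fails for a suitable Jordan class in every bad characteristic.

\subsection{Structure of the paper}
Section \ref{s_not} fixes notation and introduces the two invariants.
Section \ref{s_jordan} recalls Jordan and decomposition classes and computes some tangent cones.
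In section \ref{s_red} we carry out the first step for arbitrary $G$ and $p$.
Section \ref{s_log} determines when log-like maps exist and carries out the second step under \eqref{S}.
The obstructions are in section \ref{s_obs}.
Section \ref{s_main} collects the results and ends with examples, including a negative answer to the question in \cite[\S 5.4]{Amb}.

\section{Notation and recollections}\label{s_not}

Varieties and algebraic groups are reduced, and points are closed, unless we speak explicitly of schemes.
Conditions on $p$-torsion are void for $p=0$, and $0$ counts as good.

\subsection{Notions from algebraic geometry}
We write $T_xX$ for the tangent space of a variety $X$ at $x$, and $C_xX\subset T_xX$ for the reduced variety underlying the tangent cone scheme $\operatorname{Spec}\gr\mathcal O_{X,x}$.
A \emph{cone} is a closed $k^\times$-stable subvariety of a vector space.

Two pointed varieties are \emph{smoothly equivalent}, written $(X,x)\se(Y,y)$, if some pointed variety maps smoothly to both \cite[\S 1.7]{Hes}.
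If $f\colon\Omega\to X$ is smooth and $D\subset X$, then $f$ is open, so $f^{-1}(\overline D)$ is the closure of $f^{-1}(D)$, and it is smooth over $\overline D$.
We use this repeatedly in the form
\begin{equation}\label{eq_pull}
(\overline{f^{-1}(D)},\omega)\se(\overline D,f(\omega))\qquad\text{for }\omega\in f^{-1}(\overline D).
\end{equation}

\begin{Definition}
Let $S(X,x)$ be the closure of $\{y\in X\mid (X,y)\se(X,x)\}$, and set
\[
\delta(X,x):=\dim T_xX-\dim_xS(X,x).
\]
\end{Definition}

The set $S(X,x)$ is a variant of the isosingular locus of Ephraim \cite{Ep}.
Recall that $X$ is \emph{normally flat} along a subvariety $S$ with ideal $\mathcal I$ if $\bigoplus_n\mathcal I^n/\mathcal I^{n+1}$ is flat over $S$.
By generic flatness this holds on a dense open subset of $S$.
We need the following result of Hironaka (\cite[Chapter II, \S 1]{Hi}, see also \cite[Theorem 3.2]{CJS}): if, at $x$, the variety $S$ is smooth and $X$ is normally flat along $S$, then $C_xX+T_xS=C_xX$.

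\begin{Lemma}\label{lem_delta}
The integer $\delta(X,x)$ is invariant under smooth equivalence.
The variety $S=S(X,x)$ is smooth at $x$, and $C_xX+T_xS=C_xX$.
\end{Lemma}

\begin{proof}
If $f\colon\Omega\to X$ is smooth and $f(\omega)=x$, then $S(\Omega,\omega)=f^{-1}(S)$.
Both terms of $\delta$ therefore increase by the relative dimension of $f$ at $\omega$, which proves the first claim.

Smoothness of $S$ and normal flatness of $X$ along $S$ hold on a dense open subset of $S$, hence at some $y$ with $(X,y)\se(X,x)$.
Choose smooth morphisms $f,f'\colon\Omega\to X$ sending a point $\omega$ to $x$ and $y$ respectively.
Then $f^{-1}(S)=S(\Omega,\omega)=f'^{-1}(S)$.
Both properties ascend and descend along smooth morphisms, so they hold at $x$, and Hironaka's result applies.
\end{proof}

\begin{Definition}
A complete local $k$-algebra $R$ is \emph{conical} if there is an isomorphism from $R$ to the completion $\widehat{\gr}R$ of $\gr R$ which induces the identity on $\gr R$.
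We say that $X$ is \emph{conical at $x$} if $\widehat{\mathcal O}_{X,x}$ is conical.
\end{Definition}

A cone is conical at its vertex.

\begin{Lemma}\label{lem_con}
\begin{enumerate}
\item Being conical is invariant under smooth equivalence. If $X\times X'$ is conical at $(x,x')$, then $X$ is conical at $x$.
\item If $X$ is conical at $x$, then its tangent cone scheme at $x$ is reduced, and $\Sing(C_xX)=C_x(\Sing X)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $R'\xrightarrow{i}R\xrightarrow{q}R'$ be local homomorphisms with $qi=\mathrm{id}$, and let $\psi\colon R\to\widehat{\gr}R$ be as in the definition.
Then $\widehat{\gr}(q)\circ\psi\circ i$ induces the identity on $\gr R'$, so it is an isomorphism and $R'$ is conical.
This proves the claim on products.
It also shows that $R'$ is conical if $R'[[t_1,\dots,t_n]]$ is, and the converse is clear.
A smooth morphism changes complete local rings only by adjoining such variables, so (1) follows.

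(2) Let $C$ be the tangent cone scheme, and let $\psi\colon\widehat{\mathcal O}_{X,x}\to\widehat{\mathcal O}_{C,0}$ be as in the definition.
By excellence, reducedness and the singular locus are compatible with completion.
So $C$ is reduced, and $\psi$ maps the ideal of $\Sing X$ onto the ideal of $\Sing C$.
The latter is homogeneous and $\gr\psi$ is the identity, so it is the initial ideal of the former.
\end{proof}

\subsection{Reductive groups and their Lie algebras}
Throughout, $G$ is connected and reductive, $B=TU$ is a Borel subgroup, and $\Phi\supset\Delta$ and $W$ are the roots, the simple roots and the Weyl group.
We choose Chevalley root vectors $e_\alpha\in\g_\alpha$, write $U_\alpha$ for the root subgroups, and set $h_\alpha=\diff\alpha^\vee(1)\in\ft$.
A dot denotes conjugation or the adjoint action, and $G_y$ is the stabilizer of $y$.
The unipotent variety and the nilpotent cone are $\U(G)$ and $\N(\g)$.
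There are finitely many nilpotent orbits, and each is stable under $k^\times$ \cite[\S\S 2.8, 2.10]{Ja}.
A subset of $G$ or $\g$ is \emph{saturated} if it is a union of fibres of the categorical quotient.

Let $\pi\colon G\to G_{\ad}=G_1\times\dots\times G_m$ be the adjoint quotient, with $G_i$ simple, and let $\pi_i\colon G\to G_i$ be its components.
Correspondingly $\Phi=\bigsqcup\Phi_i$ and $\Delta=\bigsqcup\Delta_i$.
If $\Phi_i$ is simply laced, its roots count as both long and short.
The kernel of $\diff\pi$ is $\z(\g)=\bigcap_{\alpha}\ker\diff\alpha\subset\ft$.
The following are equivalent: the scheme-theoretic centre is smooth; $\pi$ is smooth; the forms $\diff\alpha$, $\alpha\in\Delta$, are linearly independent; $X^*(T)/\Z\Phi$ has no $p$-torsion.

The prime $p$ is good if and only if $\Z\Phi/\Z\Psi$ has no $p$-torsion for every closed subsystem $\Psi\subset\Phi$ \cite[I.4.3]{SS}.
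Therefore \eqref{S} holds if and only if $X^*(T)/\Z\Psi$ has no $p$-torsion for every such $\Psi$.
In particular, \emph{condition \eqref{S} passes from $G$ to $G_r^\circ$ for every semisimple $r\in G$}.

For a Levi subgroup $L$ we write $\fa_L=\Lie Z(L)^\circ$, which may be smaller than $\z(\fl)$.
If $L$ is standard, $\Phi_L$ is its root system and $P=LU_P$ is the corresponding standard parabolic subgroup.

\begin{Lemma}\label{lem_sub}
Let $V\subset\g$ be a $G$-submodule.
If $V$ contains no root space, then $V\subset\z(\g)$.
If $V$ contains $\g_\alpha$ with $\alpha\in\Phi_i$, then it contains $h_\alpha$, as well as $e_\gamma$ and $h_\gamma$ for all short $\gamma\in\Phi_i$.
\end{Lemma}

\begin{proof}
The space $V$ is a $W$-stable sum of weight spaces and an ideal.
Now use $[h,e_\alpha]=\diff\alpha(h)e_\alpha$ and $[e_\alpha,e_{-\alpha}]=\pm h_\alpha$.
Finally, if $\beta,\gamma$ are adjacent simple roots with $\beta$ longer than $\gamma$, then $\beta+\gamma$ is short and $[e_\beta,e_\gamma]=\pm e_{\beta+\gamma}$.
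\end{proof}

The next lemma is the usual argument showing that a regular nilpotent element lies in only one Borel subalgebra.

\begin{Lemma}\label{lem_bru}
Let $\fy\subset\Lie B$ be a $B$-stable subspace.
\begin{enumerate}
\item If $\sum_{\beta\in\Delta_i}e_\beta\in G\cdot\fy$, then $\g_\beta\subset\fy$ for all $\beta\in\Delta_i$.
\item If $e_\gamma\in G\cdot\fy$, then $\g_{w\gamma}\subset\fy$ for some $w\in W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call the given vector $y$.
By the Bruhat decomposition, $b\cdot y\in\dot w^{-1}\cdot\fy$ for some $b\in B$ and $w\in W$.
For each root $\beta$ occurring in $y$, the $\g_\beta$-component of $b\cdot y$ is nonzero, so $\g_{w\beta}\subset\fy$.
This proves (2).
In (1) it shows that $w\Delta_i$ consists of positive roots, so $w$ acts trivially on $\Phi_i$.
\end{proof}

\section{Jordan equivalence}\label{s_jordan}

\subsection{Jordan classes and decomposition classes}
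The \emph{decomposition class} $\J(x)$ of $x=x_s+x_n\in\g$ is the set of $y\in\g$ such that $(G_{y_s}^\circ,y_n)$ is conjugate to $(G_{x_s}^\circ,x_n)$.
If $L=G_{x_s}^\circ$, we also write $\J(\fl,x_n)$ for it.
Decomposition classes are finite in number, irreducible, and stable under $k^\times$ \cite{Su}.

The \emph{Jordan class} of $g=su\in G$ is the set of elements $s'u'$ such that $(G_{s'}^\circ,Z(G_{s'}^\circ)^\circ s',u')$ is conjugate to $(G_s^\circ,Z(G_s^\circ)^\circ s,u)$.
Jordan classes are also irreducible and finite in number.
For a class $J$ of either kind, $\overline J^{\reg}$ is the open subset of $\overline J$ on which the orbit dimension is maximal.

For a Levi subgroup $L$ and $v\in\U(L)$, let
\[
J(L,v):=G\cdot\{zv\mid z\in Z(L)^\circ,\ G_z^\circ=L\}.
\]
These are exactly the Jordan classes whose closure meets $\U(G)$, or equivalently contains $e$.
They are parametrized by the conjugacy classes of pairs $(L,v)$.
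Their union $G^\sharp$ is a saturated open neighbourhood of $\U(G)$, see \cite[\S 3.2 and Lemma 3.1]{Amb}.
Indeed, $su\notin G^\sharp$ if and only if $s$ is conjugate into one of the finitely many cosets $Z(G_t^\circ)^\circ t$, $t\in T$, which do not contain $e$.

Central quotients of decomposition classes are treated in detail in \cite{Su}.
We only need the following.

\begin{Lemma}\label{lem_ad}
The maps $\pi$ and $\diff\pi$ preserve the dimension of orbits.
They restrict to bijections $\U(G)\to\U(G_{\ad})$ and $\N(\g)\to\N(\g_{\ad})$.
Moreover,
\[
J(L,v)=G^\sharp\cap\pi^{-1}\big(J(\pi L,\pi v)\big),\qquad \J(x)=\diff\pi^{-1}\big(\J(\diff\pi(x))\big).
\]
\end{Lemma}

\begin{proof}
Both maps preserve Jordan decompositions and the root systems of centralizers of semisimple elements, and both have central kernels consisting of semisimple elements.
The bijectivity statements and the formula for $\J(x)$ follow, as $U$ and $\fu$ are mapped isomorphically.
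An orbit meets a coset of the kernel in a finite set, because a semisimple orbit meets $T$ or $\ft$ in a $W$-orbit.
Hence dimensions are preserved.
Finally, $\pi$ maps $J(L,v)$ into $J(\pi L,\pi v)$, and it is bijective on conjugacy classes of pairs $(L,v)$.
\end{proof}

\subsection{Tangent cones at the identity}

\begin{Lemma}\label{lem_tc}
Let $Y$ be a closed connected normal subgroup of a Borel subgroup $B'$ of $G$.
Then $X=G\cdot Y$ is closed, and $C_eX=G\cdot\Lie Y$.
\end{Lemma}

\begin{proof}
Closedness follows from the completeness of $G/B'$, and the inclusion $\supset$ is clear.
Let $\mathcal G\to\mathbb A^1$ be the deformation of $G$ to its tangent space at $e$.
This is a $G$-variety, equal to $G\times k^\times$ over $k^\times$ and with fibre $\g$ over $0$.
The closures $\mathcal X$ of $X\times k^\times$ and $\mathcal Y$ of $Y\times k^\times$ have fibres $C_eX$ and $\Lie Y$ over $0$.
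As $\mathcal Y$ is closed and $B'$-stable, $G\cdot\mathcal Y$ is closed, so it contains $\mathcal X$.
Now take fibres over $0$.
\end{proof}

For instance, the tangent cone of $Z(G)^\circ\U(G)$ at $e$ is $\fa_G+\N(\g)$.

Let $L$ be a standard Levi subgroup, $v\in\U(L)$, and $z\in Z(L)^\circ$ with $G_z^\circ=L$.
The $U_P$-orbit of $zv$ is closed in $zvU_P$ and has finite stabilizer.
Hence
\begin{equation}\label{eq_UP}
U_P\cdot(zv)=zvU_P .
\end{equation}
Taking $v=e$ and applying Lemma \ref{lem_tc}, we obtain
\begin{equation}\label{eq_XL}
X_L:=\overline{J(L,e)}=G\cdot(Z(L)^\circ U_P),\qquad C_eX_L=G\cdot(\fa_L+\fu_P).
\end{equation}
The same formulas hold with the opposite radical $U_P^-$ in place of $U_P$.
By the Jordan decomposition in the solvable group $Z(L)^\circ U_P$, every element of $\fa_L+\fu_P$ is $U_P$-conjugate to one with semisimple part in $\fa_L$ and nilpotent part in $\fu_P$.
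The analogous statement holds in the group.

\section{Reduction to unipotent elements}\label{s_red}

Here $G$ and $p$ are arbitrary.
We follow the idea of \cite[Proposition 4.3]{ACE} and \cite[Theorem 4.4]{Amb}.
Since only a smooth morphism is needed, we can do without \'etale slices, and hence without connectedness of centralizers.

Let $r\in G$ be semisimple, and set
\[
M=G_r^\circ,\qquad M^\bullet=\{y\in M\mid \Ad(y)-1\text{ is invertible on }\g/\m\}.
\]

\begin{Proposition}\label{prop_red}
Let $J$ be a Jordan class of $G$ and let $rv\in\overline J$.
Let $J_1,\dots,J_n$ be the Jordan classes of $M$ which meet $J\cap M^\bullet$ and contain $rv$ in their closure.
Then
\[
(\overline J,rv)\se\Big(\bigcup_{i=1}^n r^{-1}\overline{J_i},\,v\Big).
\]
If $rv\in\overline J^{\reg}$, the same holds with regular closures throughout.
\end{Proposition}

\begin{proof}
An element $su\in M$ lies in the open set $M^\bullet$ if and only if $\g^{\Ad(s)}\subset\m$, that is, $G_s^\circ=M_s^\circ$.
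In particular $rv\in M^\bullet$.
It also follows that two elements of $M^\bullet$ which are Jordan equivalent in $M$ are Jordan equivalent in $G$.
So $J\cap M^\bullet$ is the union of the sets $J'\cap M^\bullet$, where $J'$ runs over the Jordan classes of $M$ meeting it.
Each $J'\cap M^\bullet$ is dense in $J'$.

The conjugation map $\gamma\colon G\times M^\bullet\to G$ is smooth.
Indeed it is equivariant, and its differential at $(e,y)$ has image $\m+(\Ad(y^{-1})-1)\g=\g$.
Since $\gamma^{-1}(J)=G\times(J\cap M^\bullet)$, formula \eqref{eq_pull} gives $(\overline J,rv)\se(\bigcup_i\overline{J_i},rv)$.
Now translate by $r^{-1}\in Z(M)$.
The last claim follows because $G_y^\circ=M_y^\circ$ for all $y\in M^\bullet$.
\end{proof}

Each $r^{-1}J_i$ is a Jordan class of $M$ whose closure contains the unipotent element $v$.
It therefore has the form $J(L_i,v_i)$ for a Levi subgroup $L_i$ of $M$.

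\section{Log-like maps and Lie algebra models}\label{s_log}

\subsection{Existence of log-like maps}
An equivariant morphism $\lambda\colon G\to\g$ is \emph{log-like} \cite[Definition 5.1]{Amb} if there are saturated open sets $U_\lambda\supset\U(G)$ and $V_\lambda\supset\N(\g)$ such that $\lambda\colon U_\lambda\to V_\lambda$ is the base change of a surjective \'etale morphism $U_\lambda\git G\to V_\lambda\git G$.
It is a \emph{quasi-logarithm} \cite[\S 1.8]{KV} if $\lambda(e)=0$ and $\diff_e\lambda=\mathrm{id}$.

If $\lambda$ is log-like, then $(\diff_e\lambda)^{-1}\circ(\lambda-\lambda(e))$ is a quasi-logarithm.
For the converse we use the following case of Luna's fundamental lemma \cite[Theorem 6.2]{BR}.
If an equivariant morphism of smooth affine $G$-varieties is \'etale at a fixed point, then on a saturated neighbourhood of that point it is the base change of an \'etale morphism of categorical quotients.
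So a quasi-logarithm is log-like, and it restricts to a bijection $\U(G)\to\N(\g)$.

Suppose that $p$ is good for $G$.
Let $\widetilde G_i=\GL_n$ if $G_i$ has type $\mathsf A_{n-1}$, and let $\widetilde G_i$ be the simply connected cover of $G_i$ otherwise.
Set
\[
\widetilde G=\widetilde G_1\times\dots\times\widetilde G_m,\qquad\widetilde\pi\colon\widetilde G\to G_{\ad}.
\]
The map $\widetilde\pi$ is the adjoint quotient of $\widetilde G$, and it is smooth.
The group $\widetilde G$ has a quasi-logarithm.
For $\GL_n$ take $g\mapsto g-1$.
The other factors are simply connected in very good characteristic, so they have one by \cite[\S 9.3]{BR}, see also \cite[Example 5.2]{Amb}.

Following \cite{He}, the prime $p$ is \emph{pretty good} if \eqref{S} holds and $X_*(T)/\Z\Phi^\vee$ has no $p$-torsion.
The last condition says that the simply connected cover of $[G,G]$ is \'etale.
Herpel's main theorem states that the centralizers in $G$ of all closed subgroup schemes are smooth if and only if $p$ is zero or pretty good.
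The reduction to $\widetilde G$ in the next proof is of the kind used in \cite{He}.

\begin{Theorem}\label{th_log}
The group $G$ admits a log-like map if and only if $p$ is zero or pretty good.
\end{Theorem}

\begin{proof}
Let $\lambda$ be a quasi-logarithm and let $K\subset G$ be a closed subgroup scheme.
Then $\lambda$ identifies the infinitesimal neighbourhoods of $e\in G$ and $0\in\g$, equivariantly for $K$.
So the fixed point schemes $C_G(K)$ and $\g^K$ have isomorphic completions at these points.
As $\g^K$ is a linear space, $C_G(K)$ is smooth.
By Herpel's theorem, $p$ is zero or pretty good.

For the converse, we first note that the existence of a quasi-logarithm is unaffected by two operations.

The first is taking the direct product with a torus $D$.
Tori have quasi-logarithms, and a quasi-logarithm of $F\times D$ gives one of $F$ by restriction and projection.

The second is passing along an \'etale isogeny $E\to E/\Gamma$ of connected reductive groups, in either direction.
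A quasi-logarithm of $E/\Gamma$ pulls back to $E$.
Given a quasi-logarithm $\lambda$ of $E$, choose a class function $c\in k[E]$ with $c(e)=1$ which vanishes on the other points of the finite central group $\Gamma$.
Then
\[
g\longmapsto\sum_{a\in\Gamma}c(ag)^2\lambda(ag)
\]
is equivariant and descends to $E/\Gamma$.
It vanishes at $e$, and its differential there is the identity, since the terms with $a\neq e$ vanish to second order.

Now let $p$ be zero or pretty good, and let $E=(G\times_{G_{\ad}}\widetilde G)^\circ$.
As $\pi$ and $\widetilde\pi$ are smooth, $E$ is a connected reductive group.
For $F\in\{G,\widetilde G\}$, the projection $f\colon E\to F$ is smooth and surjective, with central kernel $K$.
The central isogeny $[E,E]\to[F,F]$ is \'etale, because the simply connected cover of $[F,F]$ factors through it.
So the torus $K^\circ$ maps \'etally onto a subtorus $D$ of $E/[E,E]$.
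Choose a projection of this quotient torus onto $D$, and let $q\colon E\to D$ be the resulting homomorphism.
Then $(f,q)\colon E\to F\times D$ is an \'etale isogeny.
Thus $G$ and $\widetilde G$ are linked by the two operations, and $G$ has a quasi-logarithm.
\end{proof}

\subsection{Compatibility with the Jordan stratification}
The next statement is a form of \cite[Proposition 5.8]{Amb}, and its proof uses the same dimension argument.
We include it because we need an equality of preimages.

\begin{Proposition}\label{prop_comp}
Let $\lambda$ be a quasi-logarithm of $G$, and let $\Omega_\lambda=U_\lambda\cap G^\sharp$.
Then $G_g^\circ=G_{\lambda(g)}^\circ$ for all $g\in\Omega_\lambda$.
Every Levi subgroup $L$ is the connected stabilizer of a semisimple element of $\g$, and $\lambda(\U(L))=\N(\fl)$.
For $v\in\U(L)$ we have
\[
\Omega_\lambda\cap\lambda^{-1}\big(\J(\fl,\lambda(v))\big)=\Omega_\lambda\cap J(L,v).
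\]
\end{Proposition}

\begin{proof}
The first claim holds because $\lambda$ is equivariant and has finite fibres on $\Omega_\lambda$.
Put $Z=Z(L)^\circ$.
The fixed points of $Z$ in $G$ and $\g$ are $L$ and $\fl$.
So $\lambda$ restricts to a quasi-logarithm of $L$, and $\lambda(\U(L))=\N(\fl)$.

For $z\in Z$, the element $\lambda(z)$ is fixed by $L$, hence semisimple.
Put $\nu(z)=\lambda(zv)-\lambda(z)\in\fl$.
Since $e\in\overline{L\cdot v}$, we have $0\in\overline{L\cdot\nu(z)}$.
Thus $\nu(z)$ is nilpotent, and $\lambda(zv)=\lambda(z)+\nu(z)$ is the Jordan decomposition.

If $z\in Z\cap\Omega_\lambda$, then $zv\in\Omega_\lambda$ by saturation, so $\dim L\cdot\nu(z)=\dim L\cdot v$.
The nilpotent orbits of a given dimension are open and closed in their union.
As $Z\cap\Omega_\lambda$ is irreducible and contains $e$, it follows that $\nu(z)\in L\cdot\nu(e)=L\cdot\lambda(v)$.
If moreover $G_z^\circ=L$, which holds for general $z$, then $G_{\lambda(z)}^\circ=L$.

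We have shown that $\lambda$ maps $\Omega_\lambda\cap J(L,v)$ into $\J(\fl,\lambda(v))$.
Since $\lambda$ is injective on $\U(G)$, distinct Jordan classes are mapped into distinct decomposition classes.
The equality follows.
\end{proof}

\subsection{Models without a log-like map}

\begin{Theorem}\label{th_model}
Assume \eqref{S}.
There is an equivariant bijection $\phi\colon\U(G)\to\N(\g)$, with $\phi(\U(L))=\N(\fl)$ for all Levi subgroups $L$, and there is a variety $\Omega$ with smooth morphisms $a\colon\Omega\to G$ and $b\colon\Omega\to\g$, such that:
\begin{enumerate}
\item $a^{-1}(J(L,v))=b^{-1}(\J(\fl,\phi(v)))$ for all pairs $(L,v)$;
\item for each $u\in\U(G)$ there is $\omega\in\Omega$ with $a(\omega)=u$ and $b(\omega)=\phi(u)$;
\item the orbits of $a(\omega)$ and $b(\omega)$ have the same dimension for all $\omega\in\Omega$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\lambda$ be a quasi-logarithm of $\widetilde G$, and let $\Omega_\lambda\subset\widetilde G$ be as in Proposition \ref{prop_comp}.
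By \eqref{S}, the four morphisms in
\[
G^\sharp\xrightarrow{\ \pi\ }G_{\ad}\xleftarrow{\ \widetilde\pi\ }\Omega_\lambda\xrightarrow{\ \diff\widetilde\pi\circ\lambda\ }\g_{\ad}\xleftarrow{\ \diff\pi\ }\g
\]
are smooth.
Let $\Omega=G^\sharp\times_{G_{\ad}}\Omega_\lambda\times_{\g_{\ad}}\g$, and let $a$ and $b$ be the outer projections.
They are smooth by base change.

Each of the four morphisms restricts to a bijection between the sets of unipotent or nilpotent elements, compatibly with Levi subgroups.
Let $\phi$ be the composite bijection.
It is equivariant, since all groups involved act through $G_{\ad}$, and (2) holds by construction.
Statements (1) and (3) follow by applying Lemma \ref{lem_ad} to $G$ and $\widetilde G$, and Proposition \ref{prop_comp} to $\widetilde G$.
The class $\J(\fl,\phi(v))$ is defined by the same results, because $\diff\pi$ is surjective.
\end{proof}

The bijection $\phi$ need not be a morphism.
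Combining Theorem \ref{th_model} for $M$ with Proposition \ref{prop_red} and \eqref{eq_pull} gives the following.

\begin{Corollary}\label{cor_model}
Let $G$ and $p$ be arbitrary, let $rv\in\overline J$, and suppose that $M=G_r^\circ$ satisfies \eqref{S}.
Write $r^{-1}J_i=J(L_i,v_i)$ for the classes in Proposition \ref{prop_red}, and let $\phi$ be given by Theorem \ref{th_model} for $M$.
Then
\[
(\overline J,rv)\se\Big(\bigcup_{i=1}^n\overline{\J(\fl_i,\phi(v_i))},\,\phi(v)\Big),
\]
where the decomposition classes are taken in $\m$.
If $rv\in\overline J^{\reg}$, the same holds with regular closures throughout.
\end{Corollary}

\section{Obstructions to Lie algebra models}\label{s_obs}

If $X\ni e$ is a closed $G$-stable subvariety of $G$, then $T_eX$ and $T_eS(X,e)$ are $G$-submodules of $\g$.
We say that a submodule $V$ \emph{preserves} $C_eX$ if $C_eX+V=C_eX$.
In that case $V\subset C_eX$.
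By Lemma \ref{lem_delta}, the submodule $T_eS(X,e)$ preserves $C_eX$.

Factors of rank one behave differently when $p=2$.
In that characteristic, the decomposition classes of $\mathfrak{pgl}_2$ are $\{0\}$, the nonzero elements of trace zero, and the elements of nonzero trace.
So each of them is open in a linear subspace.

Let $A\subset\Delta$ be the union of the $\Delta_i$ of rank one if $p=2$, and let $A=\varnothing$ otherwise.
Let $H$ be the product of the $G_i$ with $\Delta_i\not\subset A$, and let $\rho\colon G\to H$ be the projection.
Then
\begin{equation}\label{eq_dim}
\dim G=\dim H+\dim Z(G)+3|A|.
\end{equation}

\subsection{A non-smooth centre}
Choose a short root $\beta_i\in\Delta_i$ for each $i$.
In this subsection $L$ is the standard Levi subgroup with simple roots $\beta_1,\dots,\beta_m$.
Set
\[
Y^\dagger=Z(L)^\circ U_P\prod_{|\Delta_i|=1}U_{\beta_i},\qquad X^\dagger=G\cdot Y^\dagger.
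\]
The group $Y^\dagger$ is normal in $B$, so $C_eX^\dagger=G\cdot\Lie Y^\dagger$.
By \eqref{eq_UP}, we have $X^\dagger=\overline{J(L,v)}$, where $v$ is a product of nontrivial elements of the $U_{\beta_i}$ with $|\Delta_i|=1$.

\begin{Lemma}\label{lem_test}
\begin{enumerate}
\item $\dim T_eX^\dagger\geq\dim G-|A|$.
\item A submodule which preserves $C_eX^\dagger$ contains no root space of $H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) In every component, $\Lie Y^\dagger$ contains root spaces of each length.
So $T_eX^\dagger$ contains all root spaces, all $h_\alpha$, and $\fa_L$.
The forms $\diff\beta_i$ vanish on $\fa_L$, which has dimension $\dim T-m$.

If $\beta_i\notin A$, there is $\alpha\in\Delta_i$ with $\diff\beta_i(h_\alpha)\neq0$.
In rank at least two, take $\alpha$ adjacent to $\beta_i$, so that $\langle\beta_i,\alpha^\vee\rangle=-1$ because $\beta_i$ is short.
In rank one, take $\alpha=\beta_i$.
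These $m-|A|$ vectors $h_\alpha$ belong to different components, so they are linearly independent modulo $\fa_L$.
Hence $\dim(\ft\cap T_eX^\dagger)\geq\dim T-|A|$.

(2) Suppose that $V$ preserves $C_eX^\dagger$ and contains a root space of a factor $G_i$ of $H$.
By Lemma \ref{lem_sub}, it contains $e_{\beta_i}$ and $h_{\beta_i}$.
If $|\Delta_i|\geq2$, then
\[
\sum_{\beta\in\Delta_i}e_\beta\in\fu_P+V\subset G\cdot\Lie Y^\dagger.
\]
This contradicts Lemma \ref{lem_bru}(1), as $\g_{\beta_i}\not\subset\Lie Y^\dagger$.
If $|\Delta_i|=1$, then $p\neq2$, so $\diff\pi_i(h_{\beta_i})$ is nonzero and semisimple.
But $\diff\pi_i(C_eX^\dagger)$ consists of nilpotent elements.
\end{proof}

\begin{Proposition}\label{prop_centre}
If the centre of $G$ is not smooth, then $\delta(X^\dagger,e)>\delta(\overline\J,x)$ for every decomposition class $\J\subset\g$ and every $x\in\overline\J$.
\end{Proposition}

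\begin{proof}
We first prove the inequalities
\begin{equation}\label{eq_chain}
\delta(\overline\J,x)\leq\dim\diff\rho(\g)\leq\dim H\leq\delta(X^\dagger,e).
\end{equation}

By Lemma \ref{lem_ad}, there are decomposition classes $\J_H\subset\Lie H$ and $\J_i\subset\g_i$ with
\[
\J=\diff\rho^{-1}(\J_H)\cap\bigcap_{\Delta_i\subset A}\diff\pi_i^{-1}(\J_i).
\]
Put $E=\bigcap_{\Delta_i\subset A}\diff\pi_i^{-1}(\overline{\J_i})$, with $E=\g$ if $A=\varnothing$.
This is a linear subspace containing $\J$.
Put $K=E\cap\ker\diff\rho$.
For $y\in\J$, the set $\J\cap(y+K)$ is nonempty and open in $y+K$.
So $\overline\J$ is stable under translation by $K$, and $x+K\subset S(\overline\J,x)$.
Thus $\delta(\overline\J,x)\leq\dim E-\dim K\leq\dim\diff\rho(\g)$.

Let $S_0$ be the unique irreducible component of $S(X^\dagger,e)$ through $e$.
It is $G$-stable and smooth at $e$.
By Lemma \ref{lem_test}(2), the torus generated by the coroots $\alpha^\vee$, $\alpha\in\Delta\setminus A$, acts trivially on $T_eS_0$, and hence on $S_0$.
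So does the normal subgroup it generates, which maps onto $H$.
As $H$ is adjoint, $S_0$ lies in $G_0:=(\ker\rho)^\circ$, a reductive group with simple roots $A$ and connected centre $Z(G)^\circ$.
Moreover, $\pi_i(X^\dagger)$ is unipotent whenever $\Delta_i\subset A$.
Therefore
\[
S_0\subset X_0:=Z(G)^\circ\U(G_0),\qquad\dim X_0=\dim Z(G)+2|A|.
\]
With Lemma \ref{lem_test}(1) and \eqref{eq_dim}, this gives $\delta(X^\dagger,e)\geq\dim H$.

Now suppose that equality holds throughout \eqref{eq_chain}.
Then $\diff\rho$ is surjective, so the forms $\diff\beta$, $\beta\in\Delta\setminus A$, are linearly independent.
Also $S_0=X_0$, so $X_0$ is smooth at $e$.
Comparing dimensions,
\[
T_eX_0=\fa_G\oplus\bigoplus_{\alpha\in A}(\g_\alpha\oplus\g_{-\alpha}).
\]
Let $\alpha\in A$, so that $p=2$.
The submodule $T_eX_0$ contains $h_\alpha$, whence $h_\alpha\in\fa_G$.
This means that $\alpha^\vee=\zeta+2\mu$ with $\zeta\in X_*(Z(G)^\circ)$ and $\mu\in X_*(T)$.
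Then $\langle\alpha,\mu\rangle=1$, and $\langle\beta,\mu\rangle=0$ for all other $\beta\in\Delta$.
So $\diff\alpha$ occurs in no linear relation among the differentials of the simple roots.
These differentials are therefore independent, and the centre is smooth, contrary to the hypothesis.
\end{proof}

\subsection{Closures which are not conical}

\begin{Lemma}\label{lem_noncon}
Let $L$ be a maximal proper standard Levi subgroup.
Suppose that there are $z\in\fa_L\setminus\fa_G$ and $w\in W$ with $w(z)=z$ and $w\Phi_L\neq\Phi_L$.
Then $X_L$ is not conical at $e$.
\end{Lemma}

\begin{proof}
Put $C=C_eX_L$.
By \eqref{eq_XL}, we have $\dim C\leq\dim\fa_L+2\dim\fu_P$.
The linear spaces $\fa_L+\fu_P$ and $\fa_L+\fu_P^-$ lie in $C$ and contain $z$, so $T_zC\supset\fa_L+\fu_P+\fu_P^-$.
The space $T_zC$ is stable under $\dot w$, and $w(\Phi\setminus\Phi_L)$ meets $\Phi_L$.
So $T_zC$ also contains a root space of $L$, and $z$ is a singular point of $C$.

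On the other hand, $\Sing X_L$ is closed and stable under conjugation and under translation by $Z(G)^\circ$.
It does not contain $Z(L)^\circ$, because $G\cdot Z(L)^\circ$ is dense in $X_L$.
As $\dim Z(L)=\dim Z(G)+1$, it meets $Z(L)^\circ$ in finitely many cosets of $Z(G)^\circ$.
It contains the semisimple part of each of its elements, and this part is conjugate into $Z(L)^\circ$.
Hence, in a neighbourhood of $e$, the set $\Sing X_L$ lies in $Z(G)^\circ\U(G)$.
Therefore
\[
C_e(\Sing X_L)\subset\fa_G+\N(\g),
\]
and the right side does not contain $z$.
We conclude by Lemma \ref{lem_con}(2).
\end{proof}

\begin{Proposition}\label{prop_simple}
Let $G$ be simple and adjoint, and let $p$ be bad for $G$.
There is a Jordan class whose closure $X$ contains $e$ and has the following properties.
\begin{enumerate}
\item $X$ is not conical at $e$.
\item $T_eX$ contains all root spaces.
\item No nonzero submodule of $\g$ preserves $C_eX$.
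\end{enumerate}
\end{Proposition}

\begin{proof}
We use the numbering and coordinates of \cite{Bou}, and write $\theta$ for the highest root.
Since $\z(\g)=0$, Lemma \ref{lem_sub} shows that a nonzero submodule contains $e_\gamma$ and $h_\gamma$ for all short $\gamma$.

\smallskip
\emph{All cases except $\mathsf G_2$ with $p=2$.}
Choose $j$ as in the table, so that $\alpha_j$ has coefficient $p$ in $\theta$.
\[
\begin{array}{c|cccccccc}
 &\mathsf B_{n\geq2}&\mathsf C_{n\geq3}&\mathsf D_{n\geq4}&\mathsf E_6&\mathsf E_7&\mathsf E_8&\mathsf F_4&\mathsf G_2\\ \hline
p=2&2&2&2&3&2&1&4& \\
p=3& & & &4&3&2&2&1\\
p=5& & & & & &5& &
\end{array}
\]
Let $L$ have simple roots $\Delta\setminus\{\alpha_j\}$, and let $X=X_L$.
Let $\varpi$ be the $j$-th fundamental coweight and put $z=\diff\varpi(1)$.
Then $z\neq0$ and $\fa_L=kz$.
The highest root and the highest short root are roots of $\fu_P$, so (2) holds.

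For (1) we apply Lemma \ref{lem_noncon}.
In types $\mathsf B_n$ and $\mathsf D_n$ we have $\varpi=\varepsilon_1+\varepsilon_2$.
Let $w$ change the sign of $\varepsilon_2$, and in type $\mathsf D_n$ also that of $\varepsilon_n$.
Then $\varpi-w\varpi=2\varepsilon_2\in2X_*(T)$, so $w(z)=z$.
Moreover, $w$ sends $\theta\notin\Phi_L$ to $\alpha_1\in\Phi_L$.

In the other types take $w=s_\theta$, which fixes $z$ because $\langle\theta,\varpi\rangle=p$.
The simple root $\alpha'$ not orthogonal to $\theta$ is $\alpha_1$ in types $\mathsf C_n,\mathsf E_7,\mathsf F_4$, it is $\alpha_2$ in types $\mathsf E_6,\mathsf G_2$, and it is $\alpha_8$ in type $\mathsf E_8$.
In each case $\alpha'\neq\alpha_j$.
So $\alpha'\in\Phi_L$, whereas $s_\theta\alpha'=\alpha'-\theta\notin\Phi_L$.

For (3), suppose that $V\neq0$ preserves $C=G\cdot(kz+\fu_P)$.
We distinguish three cases.
\begin{itemize}[leftmargin=*]
\item \emph{Rank two.}
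As $\g_\theta\subset C$, the cone $C$ contains the root space of the long simple root, and $V$ contains that of the short one.
So $e_{\alpha_1}+e_{\alpha_2}\in C$, contradicting Lemma \ref{lem_bru}(1).

\item \emph{Type $\mathsf B_n$, $n\geq3$.}
The short root $\gamma=\varepsilon_n$ lies in $\Phi_L$.
So $z+e_\gamma\in C$ has semisimple part $z$ and nilpotent part $e_\gamma$.
It is conjugate to $cz+y$ with $c\neq0$, $y\in\fu_P$ and $[z,y]=0$.
The centralizer of $z$ in $\fu_P$ is $\g_\theta$.
Hence $e_\gamma\in G\cdot\g_\theta$, contradicting Lemma \ref{lem_bru}(2).

\item \emph{Types $\mathsf C_n,\mathsf D_n,\mathsf E_n,\mathsf F_4$.}
There are adjacent short simple roots $\gamma,\gamma'$ and a third simple root $\beta$ adjacent to $\gamma'$ but not to $\gamma$.
The pairings of $\gamma,\gamma',\beta$ with $(\gamma^\vee,\gamma'^\vee)$ are $(2,-1)$, $(-1,2)$ and $(0,-c)$, with $c\in\{1,2\}$.
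This matrix has minors $3$ and $c$, so it has rank two in every characteristic.
Thus $h_\gamma$ and $h_{\gamma'}$ span a plane in $V\cap\ft\subset C\cap\ft$.
But $C\cap\ft=W\cdot kz$ is a finite union of lines.
\end{itemize}

\smallskip
\emph{Type $\mathsf G_2$ with $p=2$.}
Take $X=\U(G)$, the closure of the regular unipotent class, so that $C_eX=\N(\g)$.
Property (2) is clear.
Property (3) holds because $h_\gamma$ is nonzero and semisimple.

The group $G$ is also simply connected.
By \cite[Theorems 6.1, 6.11 and 8.1]{St}, the ideal of $X$ is generated by the two class functions $f_1,f_2$ whose restrictions to $T$ are the sums of the short roots and of the long roots, viewed as characters.
Each of these sets of roots has the form $\{t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}\}$ with $t_1t_2t_3=1$.
In characteristic $2$,
\[
\sum_{i=1}^3(t_i+t_i^{-1})=(t_1-1)(t_2-1)(t_3-1).
\]
So $f_1|_T$ and $f_2|_T$ vanish to order three at $e$.

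The initial form of $f_i$ at $e$ is a nonzero invariant polynomial on $\g$.
No $\diff\alpha$ is zero, so $G\cdot\ft$ is dense in $\g$, and this form has nonzero restriction to $\ft$.
Hence $f_1$ and $f_2$ vanish to order three at $e$ as well.
It follows that the ideal of the tangent cone scheme of $X$ contains no nonzero quadratic form.

However, $\g$ has a nonzero invariant quadratic form: divide the Killing quadratic form on the Chevalley lattice by the greatest common divisor of its coefficients, and reduce modulo $2$.
This form vanishes on $\N(\g)$.
So the tangent cone scheme is not reduced, and (1) follows from Lemma \ref{lem_con}(2).
\end{proof}

\subsection{Bad characteristic}

\begin{Proposition}\label{prop_bad}
Suppose that the centre of $G$ is smooth and $p$ is bad for $G$.
There is a Jordan class $J$ with $e\in\overline J$ such that $\overline J$ is not conical at $e$, and $(\overline J,e)$ is not smoothly equivalent to $(\overline\J,x)$ for any decomposition class $\J\subset\g$ and any $x\in\overline\J$.
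\end{Proposition}

\begin{proof}
Since $\pi$ and $\diff\pi$ are smooth, Lemma \ref{lem_ad} and \eqref{eq_pull} allow us to assume that $G=G_{\ad}$.
Jordan classes and decomposition classes are then products of classes in the simple factors.
In a factor with $\Delta_i\subset A$, every closure of a decomposition class is smooth, and we choose the Jordan class $\{e\}$.
We may thus discard these factors and assume that $A=\varnothing$.

Let $p$ be bad for $G_1$, and let $X_1\subset G_1$ be given by Proposition \ref{prop_simple}.
For $i\geq2$, let $X_i\subset G_i$ be the variety $X^\dagger$ of $G_i$.
Then $X=X_1\times\dots\times X_m$ is the closure of a Jordan class.
By Lemma \ref{lem_con}(1), it is not conical at $e$.

Let $V=T_eS(X,e)$, which preserves $C_eX=\prod_iC_eX_i$.
If $V\neq0$, it contains a root space of some $G_i$, and $V\cap\g_i$ preserves $C_eX_i$.
This is excluded by Proposition \ref{prop_simple}(3) and Lemma \ref{lem_test}(2).
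So $V=0$ and $\delta(X,e)=\dim T_eX$.

By Lemma \ref{lem_test}(1), we have $T_eX_i=\g_i$ for $i\geq2$.
The space $T_eX_1$ contains all root spaces and all $h_\alpha$ of $G_1$.
Its codimension in $\g_1$ is therefore at most the corank modulo $p$ of the Cartan matrix of $G_1$.
This corank is at most $2$, and at most $1$ for odd $p$.
Hence
\begin{equation}\label{eq_low}
\delta(X,e)\geq\dim\g-2\quad\text{if }p=2,\qquad\delta(X,e)\geq\dim\g-1\quad\text{if }p\neq2.
\end{equation}

Suppose that $(X,e)\se(\overline\J,x)$.
As $\overline\J$ is a cone and $X$ is not conical at $e$, we have $x\neq0$.
The set $S(\overline\J,x)$ contains $k^\times(G\cdot x)$.
The closure of the image of this set in $\mathbb P(\g)$ contains a closed $G$-orbit.
That orbit is not a point, because $G$ is semisimple and $\z(\g)=0$.
So it has dimension at least $1$.
If $p=2$, it has dimension at least $2$, because $G$ then has no factor of rank one.
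Therefore $\delta(\overline\J,x)\leq\dim\g-3$ if $p=2$, and $\delta(\overline\J,x)\leq\dim\g-2$ otherwise.
This contradicts \eqref{eq_low} and Lemma \ref{lem_delta}.
\end{proof}

\section{The main result and some examples}\label{s_main}

\begin{Theorem}\label{th_main}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p\geq0$.
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $p$ is good for $G$, and the scheme-theoretic centre of $G$ is smooth.
\item For every Jordan class $J$ and every $rv\in\overline J$, there are decomposition classes $\J_1,\dots,\J_n$ of $\Lie G_r^\circ$, with $n=1$ if $r=e$, and a nilpotent element $x$, such that
\[
(\overline J,rv)\se(\overline{\J_1}\cup\dots\cup\overline{\J_n},x).
\]
\item For every Jordan class $J$ with $e\in\overline J$, there are a decomposition class $\J\subset\g$ and a point $x\in\overline\J$ such that $(\overline J,e)\se(\overline\J,x)$.
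\end{enumerate}
If $p\neq2$, or if $G$ has no simple factor of rank one, they are also equivalent to:
\begin{enumerate}[label=(\alph*),start=4]
\item For every Jordan class $J$ with $e\in\overline J$, the pointed variety $(\overline J,e)$ is smoothly equivalent to a cone pointed at its vertex.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition (a) passes to every $G_r^\circ$, so it implies (b) by Corollary \ref{cor_model}.
Since $\phi(e)=0$, the same corollary shows that (a) implies (d).
Clearly (b) implies (c).

If (a) fails, then either the centre is not smooth, or it is smooth and $p$ is bad.
In the first case (c) fails by Proposition \ref{prop_centre} and Lemma \ref{lem_delta}.
In the second case both (c) and (d) fail by Proposition \ref{prop_bad} and Lemma \ref{lem_con}(1).

It remains to disprove (d) when the centre is not smooth and $A=\varnothing$.
Take a nontrivial relation $\sum_{\alpha\in\Delta}c_\alpha\diff\alpha=0$, and choose $\beta$ with $c_\beta\neq0$.
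The component of $\beta$ has rank at least two.
Otherwise, evaluating the relation at $h_\beta$ would give $p=2$ and $\beta\in A$.
Let $L$ have simple roots $\Delta\setminus\{\beta\}$.
The relation shows that $\diff\beta$ vanishes on $\fa_L$, so $s_\beta$ fixes $\fa_L$ pointwise.
But $s_\beta$ moves a simple root adjacent to $\beta$ out of $\Phi_L$.
By Lemma \ref{lem_noncon}, the variety $X_L$ is not conical at $e$.
\end{proof}

When (a) fails, some Jordan classes may still have Lie algebra models.
Corollary \ref{cor_model} gives a sufficient condition at each point, but we do not classify all such classes.

\subsection{Simple groups}
If $G$ is simple and not of type $\mathsf A$, then Lie algebra models and log-like maps both exist exactly when $p$ is good.
For $G=\SL_n/\mu_d$ with $d\mid n$, the models exist if and only if $p\nmid n/d$, while a log-like map exists if and only if $p\nmid n$.
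In particular, Theorem \ref{th_main}(b) holds for $\PGL_n$ in every characteristic.

For $\SL_n$ with $p\mid n$ and $n\geq3$, we have the relation $\sum_jj\,\diff\alpha_j=0$, so we can take $\beta=\alpha_1$ in the last proof.
Thus the variety of matrices in $\SL_n$ which differ from a scalar by a matrix of rank at most one is not conical at the identity.

\subsection{The hypothesis in condition (d)}
Let $G=\SL_2$ and $p=2$.
The closures of Jordan classes through $e$ are $\{e\}$, $G$ and
\[
\U(G)=\left\{\left(\begin{smallmatrix}1+a&b\\c&1+a\end{smallmatrix}\right)\ \middle|\ a^2+bc=0\right\}.
\]
All three are conical at $e$, although (a) fails.
So the extra hypothesis for (d) cannot be omitted.
In this case $X^\dagger=\U(G)$, and Proposition \ref{prop_centre} recovers the counterexample in \cite[\S 5.5]{Amb}.

\subsection{Centralizers outside the \'etale locus}
It is asked in \cite[\S 5.4]{Amb} whether, for a log-like map $\lambda$ in good characteristic and a semisimple element $s$, the group $G_{\lambda(s)}^\circ$ is always the smallest Levi subgroup containing $G_s^\circ$.
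The answer is negative, already for the map considered there.
For $G=\Sp_4$ and $p\neq2$, that map satisfies
\[
\lambda\big(\diag(a,b,a^{-1},b^{-1})\big)=\tfrac12\diag(a-a^{-1},\,b-b^{-1},\,a^{-1}-a,\,b^{-1}-b).
\]
Let $s$ be such an element with $a^4\neq1$ and $b=-a^{-1}$.
Then $G_s^\circ=T$ is itself a Levi subgroup.
But the first two entries of $\lambda(s)$ coincide, so $G_{\lambda(s)}^\circ\neq T$.

\end{document}
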